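\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coroll}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Co}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}_s}

\title{Smooth approximation of sets of finite fractional perimeter in arbitrary domains
and the sharp comparison of local and global $s$-minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first prove that a set of finite $s$-perimeter in an arbitrary measurable domain $\Omega$ is a strong limit of smooth open sets, for the energy in the whole of $\Omega$. We also compute the exact cost of approximating a set by compactly supported perturbations of another one.

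We then determine all the open sets $\Omega\subset\R^n$ in which every locally $s$-minimal set is $s$-minimal. They are those of finite measure and finite $s$-perimeter whose boundary points of density one form an $\Ha^{n-s}$-null set. For minimizers already known to have finite energy we give a capacitary criterion, which is necessary and sufficient in domains of finite measure.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns the role of the domain in two basic facts about the fractional perimeter. Lombardini \cite{L} proved both of them for bounded open sets $\Omega$ with Lipschitz boundary. The first is that a set of finite $s$-perimeter in $\Omega$ can be approximated by smooth sets, with convergence of the $s$-perimeters in $\Omega$. The second is that a set which minimizes the $s$-perimeter in every $\Omega'\subset\subset\Omega$ minimizes it in $\Omega$. For a general open set, \cite{L} obtains convergence only in compactly contained subsets, and shows that the second fact fails in cylinders.

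We settle both questions for all domains:
\begin{itemize}
\item the approximation holds, in a stronger form, with no hypothesis on $\Omega$ (Theorem \ref{main});
\item local and global minimality coincide in an open set $\Omega$ if and only if $|\Omega|<\infty$, $P_s(\Omega)<\infty$ and $\Ha^{n-s}(\Omega^{(1)}\cap\partial\Omega)=0$ (Theorem \ref{comparison}).
\end{itemize}
The two results are linked by an exact relaxation formula (Theorem \ref{relax}). The following subsections contain the statements and their relation to earlier work.

\subsection{Sets of finite $s$-perimeter}

Fix $n\ge1$ and $s\in(0,1)$. We write
\[
d\mu(x,y):=\frac{dx\,dy}{|x-y|^{n+s}},\qquad \delta u(x,y):=u(x)-u(y),\qquad \Ll_s(A,B):=\mu(A\times B).
\]
For a measurable set $\Omega\subset\R^n$, with complement $\Co\Omega$, let
\[
\Fc(u,\Omega):=\frac12\int_{\R^{2n}\setminus(\Co\Omega)^2}|\delta u|\,d\mu,\qquad P_s(E,\Omega):=\Fc(\chi_E,\Omega).
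\]
This is the $s$-perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}. We omit $\Omega$ when it is $\R^n$. If $\Omega$ is open, $E$ has \emph{locally finite} $s$-perimeter in $\Omega$ when $P_s(E,\Omega')<\infty$ for all open $\Omega'\subset\subset\Omega$.

\subsection{Approximation by smooth open sets}

Let $N_\eps(X):=\{x\,|\,d(x,X)<\eps\}$. Our main approximation result is as follows.

\begin{teo}\label{main}
Let $\Omega\subset\R^n$ be any measurable set and let $P_s(E,\Omega)<\infty$. There exist open sets $E_h\subset\R^n$ with smooth boundary and $\eps_h\to0^+$ such that
\begin{itemize}
\item[(i)] $E_h\xrightarrow{loc}E$;
\item[(ii)] $\Fc(\chi_{E_h}-\chi_E,\Omega)\to0$, and hence $P_s(E_h,\Omega')\to P_s(E,\Omega')$ uniformly over all measurable $\Omega'\subset\Omega$, including $\Omega'=\Omega$;
\item[(iii)] $\partial E_h\cup(E_h\Delta E)\subset N_{\eps_h}(\partial E)$.
\end{itemize}
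If $|E|<\infty$, then in addition the sets $E_h$ are bounded and $|E_h\Delta E|\to0$. A single sequence can be chosen for any countable family of sets $\Omega$ in which $E$ has finite $s$-perimeter.
\end{teo}

Applying the last assertion to an exhaustion of an open set recovers \cite[Theorem 1.1]{L}. Theorem 1.3 of \cite{L} reaches the boundary of $\Omega$, but it requires $\Omega$ to be bounded and Lipschitz, and it gives no control of $\partial E_h$ near $\partial\Omega$. Theorem \ref{main} removes both restrictions and replaces convergence of the energies with strong convergence. For the classical perimeter, a related approximation in rough domains was recently obtained in \cite{CCLPS}, under the assumption that $\Omega$ has finite perimeter and $\Ha^{n-1}(\partial\Omega\setminus\partial^*\Omega)=0$.

As in \cite{L}, the sets $E_h$ are superlevel sets of mollifications. The usual argument regards a mollification as an average of translations, and this is where the regularity of $\Omega$ enters. We use instead a \emph{pointwise} bound on the energy density of a mollification (Lemma \ref{pointwise}), which can be integrated over any set. It also gives the density of smooth functions for the analogous $W^{s,p}$ energies in every domain (Corollary \ref{functions}). Such density results were available under regularity assumptions on $\partial\Omega$, though for more general kernels; see \cite{Fo}.

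If smoothness is required only inside $\Omega$, one can keep the exterior datum fixed. The error is then globally small, even when $P_s(E,\Omega)=\infty$.

\begin{teo}\label{MS}
Let $\Omega$ be open and let $E$ have locally finite $s$-perimeter in $\Omega$. For every $\eps>0$ there is a set $F$ such that $F\setminus\Omega=E\setminus\Omega$, the set $F\cap\Omega$ is open, $\partial F\cap\Omega$ is smooth and contained in $N_\eps(\partial E)$, and
\[
|F\Delta E|+\Fc(\chi_F-\chi_E)<\eps .
\]
\end{teo}

Approximation by compactly supported perturbations, on the other hand, can have a cost. Let $A^{(1)}$ and $A^{(0)}$ be the sets of points where $A$ has Lebesgue density $1$ and $0$. For $S\subset\R^n$ define
\[
\sigma_s(S):=\sup_{\rho>0}\ \inf\big\{P_s(U)\,\big|\,U\supset S\text{ open},\ |U|<\rho\big\}.
\]
This is modeled on De Giorgi's measure for thin obstacles \cite{DCP}. It is comparable to $\Ha^{n-s}$ (Lemma \ref{sigma}).

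\begin{teo}\label{relax}
Let $\Omega$ be open. Let $E$ and $F$ have finite $s$-perimeter in $\Omega$, with $E\Delta F\subset\Omega$ and $|E\Delta F|<\infty$. Then
\begin{multline*}
\min\Big\{\liminf_{h\to\infty}P_s(F_h,\Omega)\,\Big|\,F_h\Delta E\subset\subset\Omega,\ |F_h\Delta F|\to0\Big\}\\
=P_s(F,\Omega)+\sigma_s\big((E\Delta F)^{(1)}\setminus\Omega\big).
\end{multline*}
If $E=\emptyset$, the minimum is attained by a sequence of open sets with smooth boundary.
\end{teo}

The case $E=\emptyset$, $F=\Omega$ is a fractional counterpart, with an exact gap, of the strict interior approximation theorems of Schmidt \cite{Sch}, Chen, Li and Torres \cite{CLT}, and Gui, Hu and Li \cite{GHL}. In \cite{GHL} the gap for the classical perimeter is bounded above and below by multiples of $\Ha^{n-1}(\Omega^{(1)}\cap\partial\Omega)$.

\subsection{Nonlocal minimal surfaces}

\begin{defin}
Let $\Omega$ be open. A set $E$ is \emph{$s$-minimal} in $\Omega$ if $P_s(E,\Omega)<\infty$ and $P_s(E,\Omega)\le P_s(F,\Omega)$ whenever $E\Delta F\subset\Omega$. It is \emph{locally $s$-minimal} in $\Omega$ if it is $s$-minimal in every open $\Omega'\subset\subset\Omega$.
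\end{defin}

An $s$-minimal set is always locally $s$-minimal. Theorem 1.6 of \cite{L} proves the converse in bounded Lipschitz domains. We characterize the domains in which the converse holds.

\begin{teo}\label{comparison}
For an open set $\Omega\subset\R^n$ the following are equivalent:
\begin{itemize}
\item[(a)] every locally $s$-minimal set in $\Omega$ is $s$-minimal in $\Omega$;
\item[(b)] $|\Omega|<\infty$, $P_s(\Omega)<\infty$ and $\Ha^{n-s}(\Omega^{(1)}\cap\partial\Omega)=0$;
\item[(c)] there are open sets $\Omega_h\subset\subset\Omega$ with smooth boundary such that $|\Omega\setminus\Omega_h|\to0$ and $P_s(\Omega_h)\to P_s(\Omega)<\infty$.
\end{itemize}
\end{teo}

Property (a) can fail simply because a locally $s$-minimal set has infinite energy. It is natural to ask what happens when this is excluded. Let
\[
\capa(X):=\inf\big\{P_s(N)\,\big|\,|X\setminus N|=0,\ |N|<\infty\big\},
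\]
and define the \emph{thin part} of the boundary by
\[
\Sigma_s(\Omega):=\Big\{x\in\partial\Omega\,\Big|\,\lim_{r\to0^+}r^{s-n}\capa\big(B_r(x)\setminus\Omega\big)=0\Big\}.
\]
Note that $\capa$ ignores Lebesgue null sets. We always have $\Sigma_s(\Omega)\subset\Omega^{(1)}\cap\partial\Omega$.

\begin{teo}\label{finite}
Let $\Omega$ be open with $|\Omega|<\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] every locally $s$-minimal set $E$ in $\Omega$ with $P_s(E,\Omega)<\infty$ is $s$-minimal in $\Omega$;
\item[(b)] $\Ha^{n-s}(\Sigma_s(\Omega))=0$.
\end{itemize}
The implication (b)$\Rightarrow$(a) holds more generally whenever $|\Co\Omega|=\infty$.
\end{teo}

Condition (b) is in the spirit of the stability and spectral synthesis theorems of Hedberg and Netrusov; see \cite[Chapters 9--11]{AH}. The main point is its necessity: from any thin part of positive $\Ha^{n-s}$ measure we construct a local minimizer that is not a global one.

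\begin{rmk}
A bounded open set whose boundary has upper Minkowski dimension less than $n-s$ satisfies Theorem \ref{comparison}(b), because $P_s(\Omega)\le C\int_\Omega d(x,\partial\Omega)^{-s}dx$. In particular, cusps and smooth slits are allowed. The set $B_1\setminus K$, with $K\subset B_1$ compact and $0<\Ha^{n-s}(K)<\infty$, has finite $s$-perimeter, but the conditions of both theorems fail for it. The von Koch snowflake has no boundary points of density one, so it satisfies Theorem \ref{finite}(b) for every $s$. By \cite{Lf}, it satisfies Theorem \ref{comparison}(b) for $s<2-\frac{\log4}{\log3}$ and violates it for $s>2-\frac{\log4}{\log3}$.
\end{rmk}

\begin{rmk}
Some restriction at infinity is needed in Theorem \ref{finite}. If $\Omega=\Co\overline{B_1}$, then $\Sigma_s(\Omega)=\emptyset$, and $B_1$ is locally $s$-minimal in $\Omega$ by the fractional isoperimetric inequality \cite{FS}. However, the competitor $\R^n$ has zero energy. We do not characterize property (a) of Theorem \ref{finite} when $|\Omega|=\infty$. In that case we have only the stated sufficient condition and the criterion for individual sets in Proposition \ref{criterion}. Theorem \ref{comparison} has no such limitation.
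\end{rmk}

We record two consequences. The first includes the converse of \cite[Corollary 1.9]{L}.

\begin{coroll}\label{existence}
Let $\Omega$ be open. Every exterior datum admits an $s$-minimal set in $\Omega$ if and only if $P_s(\Omega)<\infty$.
\end{coroll}

\begin{coroll}\label{removable}
Let $U$ be open and let $K\subset U$ be relatively closed. If $\Ha^{n-s}(K)=0$, then every locally $s$-minimal set in $U\setminus K$ is locally $s$-minimal in $U$. The converse holds if $U$ satisfies the conditions of Theorem \ref{comparison}, for instance if $U$ is a ball.
\end{coroll}

Kim \cite{Kim} proved that compact sets of zero $(s,1)$-capacity, that is, of zero $\Ha^{n-s}$ measure \cite{PS}, are removable for nonlocal minimal graphs. He asked whether $K$ may approach the boundary. Corollary \ref{removable}, applied to $K\times\R\subset U\times\R$, shows that it may for locally $s$-minimal subgraphs. We do not treat the more general equations of \cite{Kim}.

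\subsection{Notation and assumptions}

\begin{itemize}
\item Sets to which we apply $|\cdot|$, $\Ll_s$ or $P_s$ are measurable. Inclusions involving competitors, such as $E\Delta F\subset\Omega$, are meant up to Lebesgue null sets. Domains, and sets measured by $\Ha^{n-s}$ or $\sigma_s$, are never modified on null sets.
\item $E_h\xrightarrow{loc}E$ means that $\chi_{E_h}\to\chi_E$ in $L^1_{loc}(\R^n)$.
\item $\partial E$ is the topological boundary. Theorems \ref{main} and \ref{MS} hold for every representative of $E$, in particular for the one of \cite[Remark 1.16]{L}, whose boundary is smallest.
\item $\Ha^{n-s}_\infty(S)$ is the infimum of $\sum r_i^{n-s}$ over the countable covers of $S$ by open balls of radii $r_i$. It has the same null sets as $\Ha^{n-s}$. Smooth hypersurfaces are null, since $n-s>n-1$.
\item We fix $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, and set $u_\eps:=u*\eta_\eps$, where $\eta_\eps:=\eps^{-n}\eta(\cdot/\eps)$.
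\item Positive constants $c,C$ depend only on $n$, $s$, $\eta$ and, in Section \ref{sec_fun}, on $p$.
\item Results of \cite{L} are numbered as in its first arXiv version.
\end{itemize}

\section{Tools}

\subsection{Elementary properties}

Define the energy density
\[
Du(x):=\int_{\R^n}\frac{|u(x)-u(y)|}{|x-y|^{n+s}}\,dy .
\]
The functional $\Fc(\cdot,\Omega)$ is a seminorm. It is increasing in $\Omega$, and lower semicontinuous under a.e.\ convergence by Fatou's Lemma. Moreover
\begin{equation}\label{FD}
\frac12\int_\Omega Du\le\Fc(u,\Omega)\le\int_\Omega Du ,
\end{equation}
and $\Fc(u,\Omega)=\Fc(u)$ if $u=0$ a.e.\ outside $\Omega$. The $s$-perimeter is invariant under complementation and countably subadditive under unions. Since $\chi_{E\Delta F}=|\chi_E-\chi_F|$, we have
\begin{equation}\label{symdiff}
P_s(E\Delta F)\le\Fc(\chi_E-\chi_F)=\Fc(\chi_E-\chi_F,\Omega)\qquad\text{if }E\Delta F\subset\Omega .
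\end{equation}
If $E\Delta F\subset\Omega'\subset\Omega$, then for some $a\in[0,\infty]$
\begin{equation}\label{locality}
P_s(E,\Omega)=P_s(E,\Omega')+a,\qquad P_s(F,\Omega)=P_s(F,\Omega')+a .
\end{equation}
In particular, $s$-minimality passes to open subsets.

We use the following existence results from \cite[Theorem 1.8, Corollary 1.10 and its proof]{L}.

\begin{prop}\label{known}
Let $\Omega$ be open and let $G\subset\R^n$.
\begin{itemize}
\item[(i)] If some $F$ with $F\Delta G\subset\Omega$ has $P_s(F,\Omega)<\infty$, then there is an $s$-minimal set $E$ in $\Omega$ with $E\Delta G\subset\Omega$.
\item[(ii)] There are bounded smooth open sets $\Omega_k\subset\subset\Omega$ increasing to $\Omega$, and sets $E_k$ that are $s$-minimal in $\Omega_k$ with $E_k\Delta G\subset\Omega_k$, such that $E_k\xrightarrow{loc}E$. The limit $E$ is locally $s$-minimal in $\Omega$ and $E\Delta G\subset\Omega$.
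\end{itemize}
\end{prop}

\subsection{Densities and coverings}

The next lemma is known; part (ii) is a form of the boxing inequality of Ponce and Spector \cite{PS}. We include the proof because we need the bound on the radii.

\begin{lem}\label{boxing}
Let $P_s(A)<\infty$.
\begin{itemize}
\item[(i)] $\Ha^{n-s}$-a.e.\ point $x$ satisfies $\int_{B_r(x)}D\chi_A=o(r^{n-s})$ as $r\to0$, and belongs to $A^{(0)}\cup A^{(1)}$.
\item[(ii)] One of $|A|$ and $|\Co A|$ is finite. If $|A|<\infty$, then $A^{(1)}$ can be covered by countably many open balls with radii $r_i\le C|A|^{1/n}$ and $\sum r_i^{n-s}\le CP_s(A)$. Moreover $|A|^{\frac{n-s}{n}}\le CP_s(A)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\theta(x,r):=|A\cap B_r(x)|/|B_r|$, which is continuous in $r$. Points of $B_r(x)$ are at distance less than $2r$ from each other, so
\begin{equation}\label{theta}
\theta(x,r)\big(1-\theta(x,r)\big)\,r^{n-s}\le C\int_{B_r(x)}D\chi_A\le CP_s(A).
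\end{equation}
For every $f\in L^1(\R^n)$ we have $\int_{B_r(x)}|f|=o(r^{n-s})$ at $\Ha^{n-s}$-a.e.\ $x$; see \cite[Section 2.4.3]{EG}. Apply this to $f=D\chi_A$. At such a point, \eqref{theta} and continuity force $\theta(x,r)$ to tend to $0$ or to $1$ as $r\to0$. This proves (i).

In the same way, $\theta(x,r)$ tends to $0$ or to $1$ as $r\to\infty$, and the limit does not depend on $x$. Suppose that it is $0$, as happens when $|A|<\infty$. For $x\in A^{(1)}$ choose $r_x$ with $\theta(x,r_x)=1/2$. Then $r_x^n\le C|A|$, and the radii are bounded by \eqref{theta}. Vitali's Lemma gives disjoint balls of this family whose fivefold dilations cover $A^{(1)}$. Summing the first inequality in \eqref{theta} over them gives the required cover. Hence
\[
|A|\le C\sum r_i^n\le C\Big(\sum r_i^{n-s}\Big)^{\frac n{n-s}}\le CP_s(A)^{\frac n{n-s}}<\infty .
\]
If the limit is $1$, the same argument shows that $|\Co A|<\infty$.
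\end{proof}

\begin{lem}\label{sigma}
For every $S\subset\R^n$ we have $c\,\Ha^{n-s}(S)\le\sigma_s(S)\le C\,\Ha^{n-s}(S)$.
\end{lem}

\begin{proof}
A union $U$ of open balls of radii $r_i\le r$ satisfies
\begin{equation}\label{balls}
P_s(U)\le P_s(B_1)\sum r_i^{n-s},\qquad |U|\le|B_1|\,r^s\sum r_i^{n-s}.
\end{equation}
This gives the upper bound. Conversely, let $U\supset S$ be open, with $|U|<\rho$ and $P_s(U)<\infty$. Then $S\subset U^{(1)}$, so Lemma \ref{boxing} covers $S$ by balls with $r_i\le C\rho^{1/n}$ and $\sum r_i^{n-s}\le CP_s(U)$. Letting $\rho\to0$ gives the lower bound.
\end{proof}

\subsection{The thin part of the boundary}

By Lemma \ref{boxing}(ii) we have $|X|^{\frac{n-s}n}\le C\capa(X)$. This proves the inclusion $\Sigma_s(\Omega)\subset\Omega^{(1)}\cap\partial\Omega$. Note also that $\Omega^{(1)}\cap\partial\Omega=\Omega^{(1)}\setminus\Omega$ for open $\Omega$.

\begin{prop}\label{thin}
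Let $\Omega$ be open. Then $\Ha^{n-s}(\Sigma_s(\Omega))=0$ if and only if
\begin{equation}\label{stable}
\Ha^{n-s}(A^{(1)}\setminus\Omega)=0\qquad\text{for every }A\subset\Omega\text{ with }|A|+P_s(A)<\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $A$ be as in \eqref{stable}, and let $x\in A^{(1)}\setminus\Omega$ satisfy the conclusion of Lemma \ref{boxing}(i). Then $x\in\partial\Omega$. The set $X_r:=B_r(x)\setminus A$ is admissible for $\capa(B_r(x)\setminus\Omega)$, and
\[
P_s(X_r)\le\Ll_s(X_r,A)+\Ll_s(X_r,\Co B_r(x))\le\int_{B_r(x)}D\chi_A+r^{n-s}\int_{(X_r-x)/r}D\chi_{B_1}.
\]
Both terms are $o(r^{n-s})$; for the second we use $D\chi_{B_1}\in L^1(\R^n)$ and $|X_r|=o(r^n)$. Thus $\Ha^{n-s}$-a.e.\ point of $A^{(1)}\setminus\Omega$ lies in $\Sigma_s(\Omega)$, which proves one implication.

Now assume \eqref{stable}. Let $B$ be an open ball and let $N$ be admissible for $\capa(B\setminus\Omega)$, with $P_s(N)<\infty$. Apply \eqref{stable} to $A:=B\setminus N$. Since $B\cap N^{(0)}\subset A^{(1)}$, Lemma \ref{boxing}(i) shows that $\Ha^{n-s}$-a.e.\ point of $B\setminus\Omega$ lies in $N^{(1)}$. Lemma \ref{boxing}(ii) then gives
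\[
\Ha^{n-s}_\infty(B\setminus\Omega)\le C\capa(B\setminus\Omega).
\]
Therefore $\Sigma:=\Sigma_s(\Omega)$ is the union, over $m\in\mathbb N$, of the sets
\[
\Sigma^m:=\big\{x\in\Sigma\,\big|\,\Ha_\infty^{n-s}(\Sigma\cap B_r(x))\le\tfrac12(r/2)^{n-s}\text{ for all }r<1/m\big\}.
\]
Let $T\subset\Sigma^m$ lie in a ball of radius less than $1/(2m)$. In computing $\Ha^{n-s}_\infty(T)$ it suffices to use covers by balls that meet $T$ and have radii $r_i<1/(2m)$. Each such ball lies in a ball of radius $2r_i$ centered on $T$, so $\Ha_\infty^{n-s}(T)\le\frac12\sum r_i^{n-s}$. Taking the infimum gives $\Ha^{n-s}_\infty(T)\le\frac12\Ha^{n-s}_\infty(T)$, so $T$ is null. Countably many such sets cover $\Sigma$.
\end{proof}

\section{Approximation by smooth sets}

\subsection{Approximation results for functions}\label{sec_fun}

For $p\in[1,\infty)$ let
\[
D_pu(x):=\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy,
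\]
so that $D_1=D$. Only $p=1$ is needed later.

\begin{lem}\label{pointwise}
Let $u:\R^n\to\R$ be locally integrable. At every point $x$ with $D_pu(x)<\infty$ we have
\[
\sup_{\eps>0}D_pu_\eps(x)\le C\,D_pu(x)\qquad\text{and}\qquad\lim_{\eps\to0^+}D_p(u_\eps-u)(x)=0 .
\]
\end{lem}

\begin{proof}
We may assume that $x=0$ and $u(0)=0$. Let
\[
d\nu:=|y|^{-n-sp}dy,\qquad m(r):=\int_{B_r}|u|^p\,d\nu .
\]
Then $m(\infty)=D_pu(0)<\infty$, so $m(r)\to0$ as $r\to0$, and $u\in L^p_{loc}(\R^n)$.

For $|y|<2\eps$, H\"older's inequality gives
\[
|u_\eps(y)|^p+\eps^p|\nabla u_\eps(y)|^p\le C\eps^{-n}\int_{B_{3\eps}}|u|^p\le C\eps^{sp}m(3\eps).
\]
Since $\int_{B_{2\eps}}|y|^pd\nu=C\eps^{p-sp}$ and $\nu(\Co B_{2\eps})=C\eps^{-sp}$, it follows that
\begin{equation}\label{near}
\int_{B_{2\eps}}|u_\eps-u_\eps(0)|^p\,d\nu+\int_{\Co B_{2\eps}}|u_\eps(0)|^p\,d\nu\le Cm(3\eps).
\end{equation}
If $|y|\ge2\eps$ and $|z-y|<\eps$, then $|y|/2\le|z|\le3|y|/2$. By Jensen's inequality and Fubini's Theorem,
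\begin{equation}\label{far}
\int_{B_b\setminus B_a}|u_\eps|^p\,d\nu\le C\int_{B_{2b}\setminus B_{a/2}}|u|^p\,d\nu\qquad\text{for }2\eps\le a<b\le\infty .
\end{equation}
The first claim follows from \eqref{near} and from \eqref{far} with $a=2\eps$, $b=\infty$.

For the second claim let $2\eps<\rho<1$. Use \eqref{near}, and use \eqref{far} with $(a,b)=(2\eps,\rho)$ and $(a,b)=(1/\rho,\infty)$. We obtain
\[
D_p(u_\eps-u)(0)\le C\Big(m(2\rho)+\int_{\Co B_{1/(2\rho)}}|u|^p\,d\nu+\int_{B_{1/\rho}\setminus B_\rho}|u_\eps-u|^p\,d\nu\Big).
\]
The last integral tends to $0$ as $\eps\to0$. Then let $\rho\to0$.
\end{proof}

Dominated convergence now gives the following.

\begin{coroll}\label{functions}
Let $\Omega$ be measurable and let $u\in L^1_{loc}(\R^n)$ satisfy $\int_\Omega D_pu<\infty$. Then $\int_\Omega D_p(u_\eps-u)\to0$. In particular, by \eqref{FD},
\[
\Fc(u,\Omega)<\infty\quad\Longrightarrow\quad\Fc(u_\eps-u,\Omega)\to0 .
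\]
\end{coroll}

To pass from functions to sets we use a version of the generalized coarea formula \cite{V} for the error.

\begin{lem}\label{coarea}
Let $v:\R^n\to[0,1]$ be measurable and let $F^t:=\{v>t\}$. For all sets $E$ and $\Omega$,
\begin{align*}
\int_0^1|\chi_{F^t}-\chi_E|\,dt&=|v-\chi_E|\qquad\text{pointwise},\\
\int_0^1\Fc(\chi_{F^t}-\chi_E,\Omega)\,dt&=\Fc(v-\chi_E,\Omega).
\end{align*}
\end{lem}

\begin{proof}
The first identity is immediate. For fixed $(x,y)$, the function $t\mapsto\delta(\chi_{F^t}-\chi_E)(x,y)$ does not change sign. Indeed, it has the sign of $\delta v(x,y)$ when $\delta\chi_E(x,y)=0$, and the sign of $-\delta\chi_E(x,y)$ otherwise. Its integral over $(0,1)$ is $\delta(v-\chi_E)(x,y)$. Take absolute values and integrate with respect to $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Theorem \ref{MS}}

In both proofs $u:=\chi_E$. If $x\notin N_\eps(\partial E)$, then $B_\eps(x)$ lies in $E$ or in $\Co E$. Hence
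\begin{equation}\label{outside}
u_\eps=u\in\{0,1\}\qquad\text{outside }N_\eps(\partial E).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ have finite $s$-perimeter in each of the sets $\Omega_1,\Omega_2,\dots$. By Corollary \ref{functions} there is $\eps_h<1/h$ such that
\[
\|u_{\eps_h}-u\|_{L^1(B_h)}+\sum_{k\le h}\Fc(u_{\eps_h}-u,\Omega_k)<\frac1h .
\]
By Lemma \ref{coarea}, the same inequality holds with $\chi_{\{u_{\eps_h}>t\}}$ in place of $u_{\eps_h}$, for a set of $t\in(0,1)$ of positive measure. By Sard's Theorem this set contains a regular value $t_h$ of $u_{\eps_h}$. The sets $E_h:=\{u_{\eps_h}>t_h\}$ are open and smooth, and they satisfy (i) and (ii) for every $\Omega_k$. Point (iii) follows from \eqref{outside}.

If $|E|<\infty$, we can replace $L^1(B_h)$ with $L^1(\R^n)$. Moreover $u_\eps(x)\le C\eps^{-n}|E\cap B_\eps(x)|\to0$ as $|x|\to\infty$, so $E_h$ is bounded.
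\end{proof}

\begin{proof}[Proof of Theorem \ref{MS}]
We use the Meyers--Serrin construction; see \cite{DK} for its fractional version. Let $\{\varphi_j\}_{j\ge1}\subset C_c^\infty(\Omega)$ be a locally finite partition of unity in $\Omega$, and let $f_\rho:=u_\rho-u$. From
\[
|\delta(\varphi_jf_\rho)(x,y)|\le\varphi_j(x)|\delta f_\rho(x,y)|+|f_\rho(y)|\,|\delta\varphi_j(x,y)|
\]
we get
\[
2\Fc(\varphi_jf_\rho)\le\int\varphi_j\,Df_\rho+\int|f_\rho|\,D\varphi_j .
\]
As $\rho\to0$, the first term tends to $0$ by Corollary \ref{functions}. So does the second, because $D\varphi_j\in L^1(\R^n)$, $|f_\rho|\le1$ and $f_\rho\to0$ a.e.

Choose $\rho_j<\eps$ with $\|\varphi_jf_{\rho_j}\|_{L^1}+\Fc(\varphi_jf_{\rho_j})<2^{-j}\eps$, and set $v:=u+\sum_j\varphi_jf_{\rho_j}$. Then $v=u$ outside $\Omega$, while $v=\sum_j\varphi_ju_{\rho_j}$ is smooth in $\Omega$. Also $0\le v\le1$ and $\|v-u\|_{L^1}+\Fc(v-u)<\eps$. By Lemma \ref{coarea}, Sard's Theorem and \eqref{outside}, we can take $F:=\{v>t\}$ for a suitable $t\in(0,1)$.
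\end{proof}

\subsection{Proof of Theorem \ref{relax}}

We need a quasicontinuity property of sets of finite $s$-perimeter.

\begin{lem}\label{quasi}
Let $|A|+P_s(A)<\infty$ and $\eps>0$. There is an open set $W$ with $|W|+P_s(W)<\eps$ such that $A^{(1)}\setminus W$ is compact and $A^{(1)}\cup W$ is open.
\end{lem}

\begin{proof}
Let $\lambda>0$. By Theorem \ref{main} and \eqref{symdiff} there is a bounded smooth open set $A'$ such that $N:=A\Delta A'$ satisfies $P_s(N)<\lambda$. By Lemma \ref{boxing}, the set $\Co(N^{(0)})\cup\partial A'$ differs from $N^{(1)}$ by an $\Ha^{n-s}$-null set. It can therefore be covered by open balls with $\sum r_i^{n-s}\le C\lambda$. Their union $W$ satisfies $|W|+P_s(W)<\eps$ for small $\lambda$, by \eqref{balls}.

A point $x\notin W$ lies in $N^{(0)}\setminus\partial A'$. For such a point the conditions $x\in A^{(1)}$, $x\in A'$ and $x\in\overline{A'}$ are equivalent. Thus $A^{(1)}\setminus W=\overline{A'}\setminus W$ and $A^{(1)}\cup W=A'\cup W$.
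\end{proof}

\begin{proof}[Proof of Theorem \ref{relax}]
Let $A:=E\Delta F$, $S:=A^{(1)}\setminus\Omega$ and $w:=\chi_E-\chi_F$. By \eqref{symdiff}, $P_s(A)\le\Fc(w)<\infty$.

\emph{Lower bound.} Let $\{F_h\}$ be an admissible sequence. Passing to a subsequence, we may assume that $P_s(F_h,\Omega)$ has a finite limit and that $w_h:=\chi_{F_h}-\chi_F\to0$ a.e. As in the Brezis--Lieb Lemma \cite{BL}, the functions $|\delta\chi_{F_h}|-|\delta w_h|$ converge a.e.\ to $|\delta\chi_F|$ and are bounded by it in absolute value. With $A_h:=F_h\Delta F\subset\Omega$, dominated convergence and \eqref{symdiff} give
\[
P_s(F_h,\Omega)=P_s(F,\Omega)+\Fc(w_h,\Omega)+o(1)\ge P_s(F,\Omega)+P_s(A_h)+o(1).
\]
The sets $A_h$ and $A$ agree a.e.\ outside a compact subset of $\Omega$, so $S\subset A_h^{(1)}$. Lemma \ref{quasi} provides open sets $U_h\supset A_h^{(1)}$ with $|U_h|\to0$ and $P_s(U_h)\le P_s(A_h)+1/h$. Hence $\sigma_s(S)\le\liminf_hP_s(A_h)$, which proves the lower bound.

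\emph{Upper bound.} If $\sigma_s(S)=\infty$, take $F_h:=(F\cap\Omega_h)\cup(E\setminus\Omega_h)$ for a smooth exhaustion $\Omega_h\subset\subset\Omega$.

Otherwise, choose open sets $U_h\supset S$ with $|U_h|<1/h$ and $P_s(U_h)\le\sigma_s(S)+1/h$. Let $W_h$ be given by Lemma \ref{quasi} for $A$ and $\eps=1/h$. Define
\[
V_h:=U_h\cup W_h,\qquad F_h:=(F\setminus V_h)\cup(E\cap V_h).
\]
Up to a null set, $F_h\Delta E$ equals $A^{(1)}\setminus V_h$, which is a compact subset of $\Omega$. Also $|F_h\Delta F|\le|V_h|\to0$, so the sequence is admissible. We have $\chi_{F_h}=\chi_F+\chi_{V_h}w$ and, since $|w|\le1$,
\[
|\delta(\chi_{V_h}w)(x,y)|\le|\delta\chi_{V_h}(x,y)|+\chi_{V_h}(x)|\delta w(x,y)| .
\]
Because $Dw\in L^1(\R^n)$, we conclude that
\[
P_s(F_h,\Omega)\le P_s(F,\Omega)+P_s(V_h)+\frac12\int_{V_h}Dw\le P_s(F,\Omega)+\sigma_s(S)+o(1).
\]

If $E=\emptyset$, in both cases $F_h$ has finite $s$-perimeter and a representative compactly contained in $\Omega$. Theorem \ref{main} replaces it with a smooth open set compactly contained in $\Omega$, with errors less than $1/h$ in measure and in $s$-perimeter.
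\end{proof}

\section{Comparison of local and global $s$-minimal sets}

\subsection{A criterion for local minimality}

\begin{prop}\label{criterion}
Let $\Omega$ be open and let $P_s(E,\Omega)<\infty$. Then $E$ is locally $s$-minimal in $\Omega$ if and only if
\[
P_s(E,\Omega)\le P_s(F,\Omega)+\sigma_s\big((E\Delta F)^{(1)}\setminus\Omega\big)
\]
for every $F$ with $E\Delta F\subset\Omega$ and $|E\Delta F|<\infty$.
\end{prop}

\begin{proof}
By \eqref{locality}, local minimality means that $P_s(E,\Omega)\le P_s(F,\Omega)$ whenever $E\Delta F\subset\subset\Omega$. For such $F$ the last term in the statement vanishes, which gives the ``if'' part. For the converse we may assume that $P_s(F,\Omega)<\infty$, and we compare $E$ with an optimal sequence from Theorem \ref{relax}.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}

We use the calibration of half-spaces due to Cabr\'e \cite{Ca} and Pagliari \cite{Pa}, in the following form. Let $H_t:=\{x_n<t\}$ and
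\[
J(E):=2\mu\big(\{(x,y)\in E\times\Co E\,|\,y_n<x_n\}\big)=\int_{\{y_n<x_n\}}\big(|\delta\chi_E|+\delta\chi_E\big)\,d\mu .
\]

\begin{lem}\label{calibration}
Let $|\Omega|<\infty$, and let $E$ and $F$ have finite $s$-perimeter in $\Omega$, with $E\Delta F\subset\Omega$. If $J(F)<\infty$, then $J(E)<\infty$ and
\[
J(E)-J(F)=P_s(E,\Omega)-P_s(F,\Omega).
\]
\end{lem}

\begin{proof}
The function $w:=\chi_E-\chi_F$ is integrable, and $\delta w\in L^1(\mu)$ by \eqref{symdiff}. The difference $|\delta\chi_E|-|\delta\chi_F|$ is symmetric, vanishes on $(\Co\Omega)^2$ and is bounded in absolute value by $|\delta w|$. Its integral over $\{y_n<x_n\}$ is therefore $P_s(E,\Omega)-P_s(F,\Omega)$. Finally, by Fubini's Theorem,
\[
\int_{\{y_n<x_n\}}\delta w\,d\mu=\int_{\{z_n>0\}}\frac{1}{|z|^{n+s}}\Big(\int_{\R^n}\big(w(y+z)-w(y)\big)\,dy\Big)dz=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
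(b)$\Rightarrow$(a), assuming only $|\Co\Omega|=\infty$. Let $E$ be as in (a), and let $F$ satisfy $E\Delta F\subset\Omega$ and $P_s(F,\Omega)<\infty$. The set $A:=E\Delta F$ has $P_s(A)<\infty$ by \eqref{symdiff}. Since $|\Co A|=\infty$, Lemma \ref{boxing} gives $|A|<\infty$. By Proposition \ref{thin} and Lemma \ref{sigma}, $\sigma_s(A^{(1)}\setminus\Omega)=0$. Proposition \ref{criterion} then gives $P_s(E,\Omega)\le P_s(F,\Omega)$.

(a)$\Rightarrow$(b). Suppose that (b) fails. By Proposition \ref{thin} there is $A\subset\Omega$ with $P_s(A)<\infty$ such that $S:=A^{(1)}\setminus\Omega$ has $\Ha^{n-s}(S)>0$. We attach a thin slice of $A$ to a half-space. The slice is chosen so that removing it by compactly supported perturbations costs more than keeping it.

\emph{Step 1: choice of the slice.} We have $D\chi_{H_t}(x)=C|x_n-t|^{-s}$, and $\int_{-R}^R|x_n-t|^{-s}dt$ is bounded uniformly in $x$ for each $R$. Since $|\Omega|<\infty$, it follows from \eqref{FD} that $P_s(H_t,\Omega)<\infty$ for a.e.\ $t$. Fix $t_0$ such that this holds for all $t\in t_0+\mathbb Q$.

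For $m\in\mathbb N$ and $j\in\mathbb Z$ let
\[
T_{m,j}:=\big\{t_0+\tfrac jm<x_n<t_0+\tfrac{j+1}m\big\}.
\]
Since $\mu(A\times\Co A)=P_s(A)<\infty$, we have
\[
\sum_j\Ll_s(A\cap T_{m,j},T_{m,j}\setminus A)\le\mu\big(\{(x,y)\in A\times\Co A\,|\,|x_n-y_n|<\tfrac1m\}\big)\to0
\]
as $m\to\infty$. On the other hand, hyperplanes are $\Ha^{n-s}$-null, so Lemma \ref{sigma} gives
\[
\sum_j\sigma_s(S\cap T_{m,j})\ge c\,\Ha^{n-s}(S)>0\qquad\text{for every }m .
\]
Hence one of these slabs, say $T=\{t<x_n<t'\}$, satisfies
\[
2\Ll_s(A\cap T,T\setminus A)<\sigma_s(S\cap T).
\]
Since $|H_t\setminus\Omega|>0$, there is a ball $Z\subset H_t$ with $|Z\setminus\Omega|>0$ which is so small that
\[
2\Ll_s(A\cap T,T\setminus A)+2P_s(Z)<\sigma_s(S\cap T).
\]
Define
\[
G:=(H_t\setminus Z)\cup(A\cap T).
\]
By subadditivity, $P_s(G,\Omega)<\infty$. For a.e.\ pair $(x,y)\in G\times\Co G$ with $y_n<x_n$, either $(x,y)\in\Co Z\times Z$ or $(x,y)\in(A\cap T)\times(T\setminus A)$. Therefore
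\begin{equation}\label{JG}
J(G)<\sigma_s(S\cap T).
\end{equation}

\emph{Step 2: a local minimizer that is not contained in $H_t$.} Let $E_k$ and $E$ be given by Proposition \ref{known}(ii) for the set $G$. By minimality and \eqref{locality}, $P_s(E_k,\Omega)\le P_s(G,\Omega)$. So $E$ is locally $s$-minimal in $\Omega$ and has finite $s$-perimeter in $\Omega$.

We have $E_k\Delta G\subset\subset\Omega$, and $|E_k\Delta E|\to0$ because $|\Omega|<\infty$. Apply Theorem \ref{relax} to the pair $(G,E)$. Together with Lemma \ref{calibration} and \eqref{JG}, it gives
\[
\sigma_s\big((G\Delta E)^{(1)}\setminus\Omega\big)\le P_s(G,\Omega)-P_s(E,\Omega)=J(G)-J(E)<\sigma_s(S\cap T).
\]
If $|E\setminus H_t|=0$, then $G\Delta E\supset A\cap T$. Since $T$ is open, $(G\Delta E)^{(1)}\setminus\Omega$ would contain $S\cap T$, contradicting the last inequality. Thus $|E\setminus H_t|>0$.

\emph{Step 3: $E$ is not $s$-minimal.} This is a strict comparison argument; compare \cite[Section 2]{DFV}. Outside $\Omega$ the set $E$ agrees with $H_t\setminus Z$. Hence $E\cap H_t$ is a competitor for $E$, of finite $s$-perimeter in $\Omega$. Moreover $H_t\setminus E$ contains $Z\setminus\Omega$, so it has positive measure.

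Every pair $(x,y)$ counted in $J(E\cap H_t)$ has $y_n<x_n<t$, so it is also counted in $J(E)$. The pairs in $(E\setminus H_t)\times(H_t\setminus E)$ are counted in $J(E)$ but not in $J(E\cap H_t)$. By Lemma \ref{calibration},
\[
P_s(E,\Omega)-P_s(E\cap H_t,\Omega)=J(E)-J(E\cap H_t)\ge2\Ll_s(E\setminus H_t,H_t\setminus E)>0 .
\]
So (a) fails.
\end{proof}

\subsection{Existence of $s$-minimal sets}

\begin{lem}\label{baddatum}
If $\Omega$ is open and $P_s(\Omega)=\infty$, there is $E_0\subset\Co\Omega$ such that $P_s(F,\Omega)=\infty$ for every $F$ with $F\setminus\Omega=E_0$.
\end{lem}

\begin{proof}
The measure $X\mapsto\Ll_s(\Omega,X)$ on $\Co\Omega$ has infinite mass, and has a density with values in $[0,\infty]$. Hence there are disjoint sets $X_j\subset\Co\Omega$ with $\Ll_s(\Omega,X_j)>j$ for all $j\in\mathbb N$. Indeed, if the density is infinite on a set of positive measure, we split that set into infinitely many parts of positive measure. Otherwise the measure is $\sigma$-finite, and we choose the $X_j$ inductively, each with finite mass.

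For $x\in\Omega$ and $X\subset\Co\Omega$ let $a_X(x):=\int_X|x-y|^{-n-s}dy$, which is finite because $\Omega$ is open. Let $Y_m:=\{y\,|\,\sin(my_1)>0\}$. Since $\chi_{Y_m}\to1/2$ weakly$^*$ in $L^\infty(\R^n)$, both $a_{X\cap Y_m}(x)$ and $a_{X\setminus Y_m}(x)$ tend to $a_X(x)/2$. By Fatou's Lemma there is $m_j$ such that
\[
\int_\Omega\min\big\{a_{X_j\cap Y_{m_j}},\,a_{X_j\setminus Y_{m_j}}\big\}\,dx>\frac j2 .
\]
Let $E_0:=\bigcup_j(X_j\cap Y_{m_j})$. If $F\setminus\Omega=E_0$, then for every $j$
\[
P_s(F,\Omega)\ge\int_{\Omega\setminus F}a_{E_0}\,dx+\int_{\Omega\cap F}a_{\Co\Omega\setminus E_0}\,dx>\frac j2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{existence}]
Necessity is Lemma \ref{baddatum}. Sufficiency follows, as in \cite{L}, from $P_s(E_0\setminus\Omega,\Omega)\le P_s(\Omega)$ and Proposition \ref{known}(i).
\end{proof}

\subsection{Proof of Theorem \ref{comparison}}

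\begin{proof}[Proof of Theorem \ref{comparison}]
(b)$\Leftrightarrow$(c). Both conditions imply $|\Omega|+P_s(\Omega)<\infty$. The equivalence then follows from Lemma \ref{sigma} and from Theorem \ref{relax} with $E=\emptyset$ and $F=\Omega$.

(b)$\Rightarrow$(a). Let $E$ be locally $s$-minimal in $\Omega$ and let $\Omega_h$ be as in (c). Then
\[
P_s(E,\Omega_h)\le P_s(E\setminus\Omega_h,\Omega_h)\le P_s(\Omega_h),
\]
so $P_s(E,\Omega)\le P_s(\Omega)<\infty$ by Fatou's Lemma. Since $\Sigma_s(\Omega)\subset\Omega^{(1)}\cap\partial\Omega$, Theorem \ref{finite} shows that $E$ is $s$-minimal in $\Omega$.

(a)$\Rightarrow$(b). By (a) and Proposition \ref{known}(ii), every exterior datum admits an $s$-minimal set. Corollary \ref{existence} gives $P_s(\Omega)<\infty$.

Suppose that $|\Omega|=\infty$. Then $|\Co\Omega|<\infty$ by Lemma \ref{boxing}, so for large $R$
\[
P_s(H_0,\Omega)\ge\frac{|B_R\cap\Omega\cap H_0|\;|(B_R\cap\Omega)\setminus H_0|}{(2R)^{n+s}}\ge cR^{n-s}.
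\]
Thus $P_s(H_0,\Omega)=\infty$. However, $H_0$ is $s$-minimal in every ball, by Lemma \ref{calibration} and $J(H_0)=0$. It is therefore locally $s$-minimal in $\Omega$, which contradicts (a). Hence $|\Omega|<\infty$.

Theorem \ref{finite} now gives $\Ha^{n-s}(\Sigma_s(\Omega))=0$. Proposition \ref{thin} with $A=\Omega$ yields $\Ha^{n-s}(\Omega^{(1)}\cap\partial\Omega)=0$.
\end{proof}

\subsection{Removable singularities}

\begin{proof}[Proof of Corollary \ref{removable}]
Let $\Ha^{n-s}(K)=0$ and let $E$ be locally $s$-minimal in $U\setminus K$. Take a smooth open set $U'\subset\subset U$ and let $\Omega:=U'\setminus K$. Since $|K|=0$, we have $P_s(\Omega)=P_s(U')<\infty$. Also $\partial\Omega\subset\partial U'\cup K$ is $\Ha^{n-s}$-null. By Theorem \ref{comparison}, $E$ is $s$-minimal in $\Omega$, and hence in $U'$, again because $|K|=0$. Every open set compactly contained in $U$ lies in such a $U'$, so $E$ is locally $s$-minimal in $U$.

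Conversely, let $U$ satisfy the conditions of Theorem \ref{comparison} and let $\Ha^{n-s}(K)>0$. There is a compact set $K'\subset K$ with $0<\Ha^{n-s}(K')<\infty$; see \cite[Theorem 8.13]{Ma}. For $\Omega:=U\setminus K'$ we have $K'\subset\Omega^{(1)}\cap\partial\Omega$. By Theorem \ref{comparison}, some set $E$ is locally $s$-minimal in $\Omega$, and hence in $U\setminus K$, without being $s$-minimal in $\Omega$. If $E$ were locally $s$-minimal in $U$, it would be $s$-minimal in $U$ and therefore in $\Omega$, a contradiction.
\end{proof}

\end{document}
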